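\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[capitalise]{cleveref}
\usepackage[textheight=24cm,textwidth=16cm]{geometry}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{conjecture}{Conjecture}

\newcommand{\B}{\{0,1\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ZERO}{\mathbf{0}}
\newcommand{\ONE}{\mathbf{1}}

\title{Number and separation of asynchronous attractors\\ in critical Kauffman networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kauffman asked how the number of attractors of a critical random Boolean network grows with the number $n$ of components. For the asynchronous dynamics, a power law was predicted in 2005 and its exponent was later estimated numerically at $0.12\pm0.05$. We prove that the number of attractors is $n^{(\ln 2)/6+o(1)}$ with high probability, with log-normal fluctuations; here $(\ln 2)/6=0.1155\ldots$ Averages follow a different law: the mean number of minimal trap spaces has order $n^{1/6}$, and so does the mean number of attractors once an exponentially small fraction of the networks is discarded. We also prove that, with probability $1-O(n^{-1/3})$, the subspaces spanned by the attractors are pairwise disjoint trap spaces. This accounts for the observed rarity of motif-avoidant attractors in these networks. The results hold for Kauffman's model with two inputs per component, and for its critical biased versions with three and four inputs.
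\end{abstract}

\section{Introduction}

A \emph{Boolean network} (BN) with $n$ components is a map $f:\B^n\to\B^n$, whose $i$th coordinate $f_i$ gives the value taken by component $i$ when it is updated. In the \emph{synchronous} dynamics all components are updated together. In the \emph{asynchronous} dynamics they are updated one by one, in any order. The \emph{attractors} are the minimal non-empty sets of configurations that the dynamics cannot leave.

\medskip
Kauffman \cite{K69} proposed random BNs as models of gene regulation, with attractors standing for cell types. Each component reads $K$ random components through a random truth table, whose entries equal $1$ with probability $p$. The model is \emph{critical} when $2Kp(1-p)=1$, the classical case being $K=2$ and $p=1/2$. Simulations suggested that a critical network has about $\sqrt n$ synchronous attractors, until Samuelsson and Troein \cite{ST03} showed that the mean exceeds every power of $n$. Most of these attractors depend on perfect synchrony, which leaves the following question: \emph{how many asynchronous attractors does a critical Kauffman network have?}

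\medskip
Greil and Drossel \cite{GD05} gave a physical argument for a power law. In their picture, developed in \cite{KMD05,KD06,MD06}, all but about $n^{2/3}$ components freeze. The attractors are then decided by about $n^{1/3}$ components, which form logarithmically many loops and a few more complicated pieces, and each isolated positive loop doubles the number of attractors. This led to the upper estimate $\ln 4$ for the exponent. Rozum et al.\ \cite{RZ21} computed attractors of networks with up to $16384$ components and obtained $0.12\pm0.05$. Analytic results are also available for networks with one input \cite{FK88,SB10} and for the number of fixed points \cite{MT26}. To our knowledge, the exponent has not been determined.

\medskip
A second question concerns the location of the attractors. They are often approximated by minimal \emph{trap spaces}, that is, minimal subcubes that the dynamics cannot leave. An attractor contained in no minimal trap space is called \emph{motif-avoidant}. Pastva et al.\ \cite{PP24} found very few of them in sparse critical random networks and none in published biological models, and they posed the explanation of this rarity as an open problem.

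\medskip
We answer both questions for critical Kauffman networks with $K\in\{2,3,4\}$, and for a wider class of distributions described in \cref{sec:def}. Let $a(f)$ be the number of asynchronous attractors and $t(f)$ the number of minimal trap spaces. We prove the following.
\begin{itemize}
\item With probability $1-O(n^{-1/3})$, each attractor spans a minimal trap space and is the only attractor in it.
\item The variable $\log_2 a(f)$ is asymptotically normal, with centre $\frac16\ln n$ and scale $\sqrt{\frac16\ln n}$. In particular, $a(f)=n^{(\ln 2)/6+o(1)}$ with high probability.
\item The mean of $t(f)$ is $\Theta(n^{1/6})$. So is the mean of $a(f)$, conditionally on an event of probability $1-e^{-\Omega(n)}$.
\end{itemize}
Both exponents lie in the numerical interval of \cite{RZ21}. We are not able to remove the conditioning in the last statement: for the unconditional mean of $a(f)$ we obtain only the lower bound.

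\medskip
Our approach comes from the work of Richard and Tonello \cite{RT22} on attractor separation. They split attractors along cuts of the interaction graph, hold chosen components fixed, and compare two attractors through configurations that are as close as possible. We use these tools, with a variant of the linear cut theorem of Naldi, Richard and Tonello \cite{NRT23}, to bound $a(f)$ by the number of minimal trap spaces obtained when a certain set of ``bad'' components is held fixed. In a critical network this set is usually empty. We then count the minimal trap spaces by permuting inputs at random, without having to describe the dynamics of the complicated pieces.

\medskip
The deterministic argument is in \cref{sec:buffered}. We apply it to the separation of attractors (\cref{sec:sep}), to their typical number (\cref{sec:typical}) and to their mean number (\cref{sec:mean}). Remaining questions are collected in \cref{sec:open}.

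\section{Definitions and background}\label{sec:def}

\subsection{Attractors and trap spaces}

Let $f:\B^V\to\B^V$ be a BN. To \emph{update} component $i$ in a configuration $x$ is to replace $x_i$ by $f_i(x)$, and $i$ is \emph{stable} in $x$ if this changes nothing. A \emph{trap set} is a set of configurations closed under updates, and an \emph{attractor} is a minimal non-empty trap set. Any two configurations of an attractor can be reached from each other.

\medskip
A \emph{subspace} is a product $X=\prod_{i\in V}X_i$ of non-empty subsets of $\B$. Component $i$ is \emph{free} in $X$ if $X_i=\B$, and \emph{fixed} otherwise. The \emph{dimension} of $X$ is the number of free components. A \emph{trap space} is a subspace that is a trap set; equivalently, $f_i(X)\subseteq X_i$ for all $i$. We write $[A]$ for the smallest subspace and $\langle A\rangle$ for the smallest trap space containing $A$. Minimal trap spaces are pairwise disjoint and each contains an attractor, so $t(f)\leq a(f)$.

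\medskip
Following \cite{NRT23,RT22}, $f$ is \emph{trapping} if the subspaces $[A]$, where $A$ ranges over the attractors, are pairwise disjoint trap spaces. In that case $A\mapsto[A]$ is a bijection onto the minimal trap spaces, so $a(f)=t(f)$ and there is no motif-avoidant attractor. The BN with no components is trapping and has one attractor.

\subsection{Rules}

All our BNs are given by rules. The \emph{rule} of $i$ consists of a \emph{table} $\varphi_i:\B^d\to\B$ and components $j_1,\dots,j_d$, not necessarily distinct, with $f_i(x)=\varphi_i(x_{j_1},\dots,x_{j_d})$. We say that $i$ has $d$ \emph{slots} and that its $k$th slot \emph{points to} $j_k$. The digraph $D(f)$ has one arc from $j$ to $i$ for each slot of $i$ that points to $j$.

\medskip
The \emph{subnetwork} of $f$ on a subspace $X$ is the BN on the free components obtained by substituting the fixed values in the tables and deleting the corresponding slots. For $S\subseteq V$ and $b\in\B^S$, we write $f^b$ for the subnetwork on $\{x: x_S=b\}$.

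\medskip
A component is a \emph{gate} if it has at least two slots. It is \emph{unary} if it has one slot and its table is the identity or the negation. A cycle of $D(f)$ is \emph{unary} if all its vertices are. It is then \emph{positive} if it has an even number of negations, and \emph{negative} otherwise. Unary cycles are pairwise disjoint and no arc enters them. We denote by $L$ the number of vertices on unary cycles and by $P$ the number of positive unary cycles.

\begin{lemma}\label{lem:basic}
We have $t(f)\geq 2^P$. If $X$ is a minimal trap space, then $f_i(X)=X_i$ for all $i$, and the subnetwork on $X$ has no positive unary cycle.
\end{lemma}

\begin{proof}
A positive unary cycle has exactly two assignments in which all its vertices are stable, and fixing either one gives a trap space. This proves the first and last assertions. If $X$ is a trap space and $Y=\prod_if_i(X)$, then $Y\subseteq X$ and $f_i(Y)\subseteq f_i(X)=Y_i$. So $Y$ is a trap space, and $Y=X$ if $X$ is minimal.
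\end{proof}

The \emph{core} $C$ of $f$ is the set of vertices from which a cycle of $D(f)$ can be reached. It is the only set with the following three properties: every slot of $C$ points into $C$; every vertex of $C$ is pointed to by a slot of $C$; and $D(f)\setminus C$ is acyclic. The rules of $C$ thus define a BN $f_C$. A vertex is \emph{bad} if a gate of $C$ points to it and, in addition, it is itself a gate or at least two slots of $C$ point to it.

\subsection{Random networks}

Fix $K\geq2$ and a probability distribution $\mu$ on the tables $\B^K\to\B$. In the \emph{random network} with $n$ components, each table has law $\mu$, each slot points to a uniformly random component, and all these choices are independent. The variant with distinct inputs is treated in \cref{rem:distinct}.

\medskip
For $J\subseteq\{1,\dots,K\}$, let $\gamma(J)$ be the probability that a table remains non-constant when the arguments outside $J$ are set to $0$. Let
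\[
g(u)=\sum_J\gamma(J)\,u^{|J|}(1-u)^{K-|J|}.
\]
We call $\mu$ \emph{admissible} if:
\begin{itemize}
\item[(A1)] $\mu$ is invariant under the negation of any one argument;
\item[(A2)] $g'(0)=\sum_k\gamma(\{k\})=1$;
\item[(A3)] there is $\beta>0$ such that $g(u)\leq u-\beta u^2$ on $[0,1]$.
\end{itemize}
Condition (A2) is criticality. Since $\gamma$ is monotone, $g$ is non-decreasing. By (A2), $g(u)/u$ is bounded away from $0$ on $(0,1]$.

\begin{example}\label{ex:kauffman}
In Kauffman's model, (A1) is clear, $\gamma(J)=1-p^{2^{|J|}}-(1-p)^{2^{|J|}}$, and (A2) reads $2Kp(1-p)=1$. For $K=2,3,4$ the polynomial $g$ is then, respectively,
\[
u-\frac{u^2}{8},\qquad u-\frac{u^2}{6}+\frac{11u^3}{648},\qquad u-\frac{3u^2}{16}+\frac{127u^3}{512}-\frac{1173761u^4}{2^{23}}.
\]
So (A3) holds with $\beta=1/16$. For $K=4$, note that $(u-g(u))/u^2\geq\frac3{16}-\frac u4+\frac{u^2}8\geq\frac1{16}$.
\end{example}

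From now on $\mu$ is admissible. The letter $c$ denotes positive constants that depend only on $\mu$ and may change from one occurrence to the next. We write $O_P(1)$ for a quantity that is bounded in probability as $n\to\infty$. We will use the following fact twice.

\begin{lemma}\label{lem:forest}
Suppose that each of $k\geq1$ vertices independently points to nothing with probability $\pi$, and otherwise to a uniformly random one of the $k$ vertices. Then the probability that no cycle is formed is $\pi$.
\end{lemma}

\begin{proof}
By Cayley's formula there are $jk^{k-j-1}$ forests with $j$ prescribed roots. So the probability is $j/k$ when $j$ vertices point to nothing, and the mean of $j/k$ is $\pi$.
\end{proof}

\subsection{Switches}

For $s\in\B^V$, the \emph{switch} of $f$ by $s$ is the BN $x\mapsto f(x+s)+s$, with addition modulo $2$. Its attractors and trap spaces are the translates of those of $f$. Suppose that we switch the random network by an independent uniform $s$. By (A1), the result is the random network in which each table is drawn from $\mu$ and then negated with probability $1/2$. This leaves $g$ unchanged. We therefore assume that $\mu$ is also invariant under the negation of the output.

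\section{Buffered networks}\label{sec:buffered}

In this section, which involves no randomness, we show that the bad vertices control the difference between attractors and minimal trap spaces.

\begin{proposition}\label{pro:det}
Let $f$ be a BN with core $C$ and set of bad vertices $S$. Then
\[
a(f)\leq\sum_{b\in\B^S}t(f_C^b).
\]
If $S=\emptyset$, then $a(f)=t(f)$. If, in addition, no vertex outside $C$ has two slots pointing into $C$, then $f$ is trapping.
\end{proposition}

\begin{example}[\cite{RT22}]
If $f_1(x)=f_2(x)=x_1+x_2$, then the attractors are $\{00\}$ and $\{01,10,11\}$, while $\{00\}$ is the only minimal trap space. Both vertices are bad.
\end{example}

We first reduce to the core, using the simplest case of the product decomposition of \cite[Section 3]{RT22}.

\begin{lemma}\label{lem:core}
We have $a(f)=a(f_C)$ and $t(f)=t(f_C)$. If $f_C$ is trapping and no vertex outside $C$ has two slots pointing into $C$, then $f$ is trapping.
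\end{lemma}

\begin{proof}
Add the vertices outside $C$ one at a time, in topological order. At each step, a BN $f'$ is extended by a component $v$ that reads only components of $f'$.

Every attractor of the extension projects onto an attractor of $f'$. Conversely, let $A'$ be an attractor of $f'$. Then $A'\times f_v(A')$ is a trap set. Each of its elements is reachable from each element of $A'\times\B$: move in $A'$ until $f_v$ has the required value, update $v$, and move on in $A'$. So this set is the only attractor above $A'$. Similarly, $X'\times Y$ is a trap space if and only if $X'$ is a trap space of $f'$ and $f_v(X')\subseteq Y$. So the minimal trap spaces are the sets $X'\times f_v(X')$ with $X'$ minimal. This proves the two equalities.

It also shows that each attractor of $f$ has the form $A=A_C\times\prod_{v\notin C}Y_v$, where $A_C$ is an attractor of $f_C$ and $Y_v=f_v(A)$. Hence $[A]=[A_C]\times\prod_{v\notin C}Y_v$. The sets $A_C$ and $[A_C]$ have the same projection on any single component. So if $v\notin C$ reads at most one component of $C$, then $f_v([A])=f_v(A)=Y_v$. The last assertion follows.
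\end{proof}

Say that $f$ is \emph{buffered} if, for every arc from a vertex $w$ to a gate, $w$ is not a gate and this is the only arc leaving $w$. We call $w$ a \emph{buffer} of that gate. The next lemma is a slight variant of the linear cut theorem of \cite{NRT23}, from which we take the idea of storing old values in intermediate vertices. That theorem requires a vertex of in- and out-degree one on every cycle. Our unary cycles may have none, so we give a proof.

\begin{lemma}\label{lem:buffered}
Every buffered BN is trapping.
\end{lemma}

\begin{proof}
We prove that if an attractor $A$ satisfies $\langle A\rangle=\B^V$, then $[A]=\B^V$ and there is no other attractor. This is enough. Indeed, subnetworks of a buffered BN are buffered, so for every attractor $A$ we obtain that $[A]=\langle A\rangle$ contains no other attractor. Two of these trap spaces cannot meet, since their intersection would contain an attractor.

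Let $U$ be the set of vertices that are not buffers. It contains the gates, and the in-neighbor of every vertex with exactly one slot.

\begin{quote}
(1) {\em There is $x\in A$ with the following property. If $Z$ is the set of non-gates that are unstable in $x$, then each $v\in Z$ belongs to $U$ and has one slot, which does not point into $Z\setminus\{v\}$.}

\smallskip
The cycles that contain no gate are pairwise disjoint and contain no buffer. Select one vertex on each. The other non-gates induce an acyclic digraph. Starting anywhere in $A$, update them in topological order. They are then all stable, so $Z$ consists of selected vertices.
\end{quote}

Up to a switch, we may assume that $x=\ZERO$.

\begin{quote}
(2) {\em There is a linear order on $V$, beginning with $Z$, such that for each $v$ there is a configuration $z^v$ with $f_v(z^v)=1$ whose ones all precede $v$.}

\smallskip
For $v\in Z$ take $z^v=\ZERO$. Then extend the order greedily. If an initial segment $I\neq V$ could not be extended, then the configurations that vanish outside $I$ would form a proper trap space. It would contain $\ZERO$, and hence $A$, a contradiction.
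\end{quote}

If $v\notin Z$ is not a gate, then $f_v(\ZERO)=0$ and $f_v(z^v)=1$. So $v$ copies an earlier vertex, which belongs to $U$. This applies in particular to the buffers.

\begin{quote}
(3) {\em There is $x'\in A$, equal to $1$ on $U$, such that if $w$ is a buffer of $v$ and $x'_w=1$, then the in-neighbor of $w$ precedes $v$.}

\smallskip
Start from $\ZERO$ and raise the vertices $v\in U$ in order. If $v\in Z$, then its in-neighbor is still $0$ by (1), so updating $v$ raises it. Any other non-gate copies a vertex that has already been raised. If $v$ is a gate, then its buffers are still $0$. Update those buffers $w$ with $z^v_w=1$. Each of them copies a vertex of $U$ that precedes $w$, and hence $v$, so it becomes $1$. The buffers of $v$ now agree with $z^v$, and updating $v$ raises it.
\end{quote}

Updating all the buffers in $x'$ gives $\ONE$, so $[A]=\B^V$. Now let $B$ be any attractor. Choose $y\in B$ as close as possible to $x'$ on $U$. Then $f_v(y)=0$ whenever $v\in U$ and $y_v=0$. After updating the buffers, we may also assume that they are stable in $y$.

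\begin{quote}
(4) {\em The configuration $y$ is reachable from $x'$.}

\smallskip
We lower, in order, the vertices $v\in U$ with $y_v=0$. When we come to $v$, the earlier vertices of $U$ agree with $y$, the other vertices of $U$ equal $1$, and the buffers of $v$ agree with $x'$.

If $v\in Z$, then $f_v(\ZERO)=1$ and $f_v(y)=0$, so $v$ negates its in-neighbor. By (1) this in-neighbor does not precede $v$, so it equals $1$ and $v$ can be lowered. Any other non-gate $v$ copies an earlier vertex $j\in U$, whose value is $y_j=f_v(y)=0$.

Finally, let $v$ be a gate and let $w$ be a buffer of $v$ that copies $j$. If $j$ precedes $v$ or $y_j=1$, then $j$ has the value $y_j$, and updating $w$ gives it the value $y_w$. Otherwise $y_w=y_j=0$, and $w$ is already $0$ by (3). So the buffers of $v$ can be made to agree with $y$, after which $v$ can be lowered.

At the end we update all the buffers and obtain $y$.
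\end{quote}

Thus $y\in A$, and $B=A$.
\end{proof}

\begin{proof}[\bf Proof of \cref{pro:det}]
Each attractor of $f_C$ meets some subspace $\{x:x_S=b\}$. The intersection is a trap set of $f_C^b$, so it contains an attractor of $f_C^b$. Since attractors are disjoint, $a(f_C)\leq\sum_ba(f_C^b)$. By the definition of bad vertices, each $f_C^b$ is buffered. All the assertions now follow from \cref{lem:core,lem:buffered}.
\end{proof}

\section{Separation of attractors}\label{sec:sep}

From now on, $f$ is the random network with $n$ components.

\begin{theorem}\label{thm:trapping}
The network $f$ is trapping with probability $1-O(n^{-1/3})$. In particular, the probability that it has a motif-avoidant attractor is $O(n^{-1/3})$.
\end{theorem}

We first remove the frozen components, and then estimate the core of what remains. The scales $n^{2/3}$ and $n^{1/3}$ that appear were identified in the physics literature; see \cite{KMD05,MD06,SS06}, where similar freezing processes are studied. We prove the tail bounds that we need.

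\medskip
A component is \emph{forced} on a subspace $X$ if its table is constant on $X_{j_1}\times\dots\times X_{j_K}$, where $j_1,\dots,j_K$ are its inputs. By (A1), if $X$ has dimension $m$, then a component is not forced on $X$ with probability $g(m/n)$.

\medskip
Let $X^n=\B^n$. If some free component of $X^m$ is forced on $X^m$, fix the first such component to its forced value, and call the resulting subspace $X^{m-1}$. Otherwise stop, set $M=m$, and let $h$ be the subnetwork on $X^M$. By induction, each $X^{m-1}$ is a trap space that can be reached from every configuration of $X^m$. So $X^M$ contains all the attractors and all the minimal trap spaces. Hence $a(f)=a(h)$, $t(f)=t(h)$, and $f$ is trapping if and only if $h$ is.

\begin{lemma}\label{lem:frozen}
The following holds.
\begin{itemize}
\item[(a)] Given $M=m\geq1$ and $X^M$, the rules of $h$ are independent and identically distributed. The tables are non-constant, and their law is invariant under the negation of an argument or of the output. Given the tables, the slots point to independent uniform components of $h$. For $d\geq2$, a component has $d$ slots with probability at most $(cm/n)^{d-1}$.
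\item[(b)] There is $c_0>0$ such that $\Pr(M\geq m)\leq\exp(-c_0m^3/n^2)$ for all $m$ and $n$.
\item[(c)] $\lim_{\theta\to0}\limsup_{n\to\infty}\Pr(M<\theta n^{2/3})=0$.
\end{itemize}
\end{lemma}

\begin{proof}
At stage $m$, reveal only which components are forced on $X^m$, and to which values. A component that is not forced on $X^m$ was not forced at any earlier stage. So, given the history, the rules of these components are independent, and each is conditioned only on not being forced on $X^m$. This condition involves only the table, the set of slots that point to free components, and the values read by the other slots. Moreover, exactly $d$ slots point to free components with conditional probability at most $\binom Kd(m/n)^d/g(m/n)$. With the invariance of $\mu$, this gives (a).

\medskip
Let $Y_m$ be the number of components that are not forced on $X^m$. They are all free, so $Y_m\leq m$, and the process stops when equality holds. The variable $Y_n$ is binomial with parameters $n$ and $g(1)$. If the process continues at stage $m$, then $Y_{m-1}$ is conditionally binomial with parameters $Y_m$ and $g(\frac{m-1}n)/g(\frac mn)$.

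Let $U_1,\dots,U_n$ be independent and uniform on $[0,1]$, and let $Y'_m$ be the number of $i$ with $U_i\leq g(m/n)$. This process has the same initial law and the same transitions. Also, $Y'_m<m$ implies $Y'_{m-1}\leq m-1$. Hence $M$ has the law of
\[
M'=\max\{m:Y'_m\geq m\}.
\]

As $k$ decreases from $n$ to $1$, the variables $W_k=Y'_k/(ng(k/n))$ form a martingale. Let $1\leq m\leq n$ and $u=m/n$. If $M'\geq m$ then, by (A3), $W_k\geq1+\beta u$ for some $k\geq m$. By Doob's inequality applied to $\exp(sW_k)$, the probability of this event obeys the Chernoff bound for the binomial variable $Y'_m$. So it is at most $\exp(-\beta^2u^2ng(u)/3)$. Since $g(u)\geq cu$, we obtain (b).

\medskip
Let $\kappa=-g''(0)/2$ and $m_j=\lceil n^{2/3}/j\rceil$. For fixed $k$, the multivariate central limit theorem shows that $(n^{-1/3}(Y'_{m_j}-m_j))_{j\leq k}$ converges in law to $(W(1/j)-\kappa/j^2)_{j\leq k}$, where $W$ is a standard Brownian motion. The events $W(1/j)>\kappa/j^2$ have probability tending to $1/2$. So, by Blumenthal's zero-one law, almost surely one of them occurs. Therefore $\liminf_n\Pr(M'\geq m_k)$ tends to $1$ as $k\to\infty$, which is (c).
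\end{proof}

When we condition on $M=m\geq1$, we write $\Pr_m$ and $\E_m$, and we set
\[
u=\frac mn,\qquad\lambda=u\sqrt m=\frac{m^{3/2}}n .
\]
Without conditioning, $\lambda$ means $M^{3/2}/n$. Let $\eta=c_0/2$. By (b) we have $\Pr(\lambda\geq x)\leq e^{-c_0x^2}$, and thus
\begin{equation}\label{eq:average}
\E\big[(1+\lambda)^{10}e^{\eta\lambda^2}\big]\leq c.
\end{equation}
In the rest of the paper, $C$ and $S$ are the core and the set of bad vertices of $h$. We set $R=|C|$ and $\rho=R/\sqrt m$, and we let $R+Q$ be the number of slots of $C$. So $R+Q\leq KR$. The core has at most $Q$ gates, and these have at most $2Q$ slots in total. In particular, $|S|\leq2Q$.

\begin{lemma}\label{lem:moments}
For each $k\geq1$ we have $\E_m(1+Q+\rho^2)^k=O((1+\lambda)^{2k})$, uniformly in $m$ and $n$. Furthermore, there is $\delta>0$ such that, for $1\leq m\leq\delta n$ and $s\in\{1/2,1\}$,
\[
\E_m\big[Q^3\rho^{-s}e^{6Q^2/R}\big]\leq c\,\lambda(1+\lambda)^9e^{\eta\lambda^2}.
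\]
\end{lemma}

\begin{proof}
Let $p(r,q)=\Pr_m(R=r,\,Q=q)$. In formulas involving $r$, we write $\rho$ for $r/\sqrt m$. Note that $\lambda\rho^3=ur^3/m$.

\begin{quote}
(1) {\em There is a constant $c_1$ such that $\displaystyle p(r,q)\leq\frac{2\rho}{\sqrt m}\,e^{-\rho^2/2}\,\frac{(c_1\lambda\rho^3)^q}{(q!)^2}$.}

\smallskip
We may assume that $r+q\leq Kr$. Fix a set of $r$ vertices. By \cref{lem:frozen}(a), it has $r+q$ slots with probability at most $\binom{r+q-1}q(cu)^q\leq(cKru)^q/q!$.

For this set to be the core, its slots must point onto it. A partition of the slots into $r$ blocks is determined by a forest with $q$ edges, so there are at most $r!\,(Kr)^{2q}/q!$ such surjections. Each has probability $m^{-r-q}$. Moreover, the first slots of the other vertices must form no cycle among these vertices. By \cref{lem:forest}, this has probability $r/m$.

We multiply these bounds by $\binom mr$ and use $\binom mr r!\,m^{-r}\leq e^{-r(r-1)/2m}\leq2e^{-\rho^2/2}$.
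\end{quote}

\begin{quote}
(2) {\em $\E_m\exp(Q+\rho^2/8)\leq c\exp(c\lambda^2)$.}

\smallskip
We have $\sum_qx^q/(q!)^2\leq e^{2\sqrt x}$, and Young's inequality gives $2\sqrt{ec_1\lambda\rho^3}\leq\rho^2/4+c\lambda^2$. So, by (1), the expectation is at most $e^{c\lambda^2}\sum_r2\rho\,m^{-1/2}e^{-\rho^2/8}$. The last sum is bounded.
\end{quote}

Thus $Q+\rho^2/8$ exceeds $c\lambda^2+x$ with probability at most $ce^{-x}$. The first assertion follows.

\begin{quote}
(3) {\em There is $\delta>0$ such that $\E_m\exp(12Q^2/R)\leq c\exp(\eta\lambda^2)$ if $u\leq\delta$.}

\smallskip
By (2) and Jensen's inequality, we can fix $0<\zeta<1/12$ such that $\E_m\exp(12\zeta Q)\leq c\exp(\eta\lambda^2)$. This bounds the contribution of the event $Q\leq\zeta R$.

If $q>\zeta r$, then (1), $r\leq m$ and $q!\geq(q/e)^q$ give $p(r,q)\leq2(e^2c_1u/\zeta^2)^q$. For each $q$ there are fewer than $q/\zeta$ such values of $r$. Since $Q^2/R\leq KQ$, the remaining contribution is at most
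\[
\sum_{q\geq1}\frac{2q}\zeta\Big(\frac{e^{12K+2}c_1u}{\zeta^2}\Big)^q,
\]
which is at most $1$ when $u$ is small enough.
\end{quote}

We now split the expectation in the statement. If $\lambda\rho^3\leq1$, then
\[
\sum_{q\geq1}q^3e^{6Kq}\frac{(c_1\lambda\rho^3)^q}{(q!)^2}\leq c\lambda\rho^3.
\]
So, by (1), these values of $r$ contribute at most $c\lambda\sum_rm^{-1/2}\rho^{4-s}e^{-\rho^2/2}\leq c\lambda$. The other values contribute at most $\lambda\,\E_m[Q^3\rho^{3-s}e^{6Q^2/R}]$. Since $Q^6\rho^{6-2s}\leq(1+Q+\rho^2)^9$, we conclude with the Cauchy--Schwarz inequality, the first assertion and (3).
\end{proof}

We fix this $\delta$ for the rest of the paper.

\begin{lemma}\label{lem:bad}
We have $\E_m\big[2^{|S|}-1\mid R,Q\big]\leq(6Q^2/R)\,e^{6Q^2/R}$.
\end{lemma}

\begin{proof}
Condition on $C$, on the number of slots of each vertex of $C$, and on the multiset of the $R+Q$ vertices to which these slots point. Whether $C$ is the core does not depend on how this multiset is distributed among the slots, so the distribution is uniform.

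Mark the elements of the multiset that are repeated or are gates. There are at most $2Q+Q$ of them. If $H$ slots of gates receive a marked element, then $|S|\leq H$. Any $k$ given slots all receive marked elements with probability at most $(3Q/R)^k$. Hence the conditional mean of $2^H=\sum_k\binom Hk$ is at most $(1+3Q/R)^{2Q}\leq e^{6Q^2/R}$. Finally, $e^x-1\leq xe^x$.
\end{proof}

\begin{proof}[\bf Proof of \cref{thm:trapping}]
If $M=0$ then $f$ is trapping, and $\Pr(M>\delta n)\leq\exp(-c_0\delta^3n)$. So let $1\leq m\leq\delta n$. We check the two conditions of \cref{pro:det} for $h$. By \cref{lem:bad}, and \cref{lem:moments} with $s=1$,
\[
{\Pr}_m(S\neq\emptyset)\leq6m^{-1/2}\,\E_m\big[Q^3\rho^{-1}e^{6Q^2/R}\big]\leq c\,u(1+\lambda)^9e^{\eta\lambda^2}.
\]
For a vertex $i$, let $C^i$ be the core of the digraph obtained from $D(h)$ by deleting the arcs that enter $i$. Then $C^i\subseteq C$, with equality if $i\notin C$, and $C^i$ is independent of the rule of $i$. Also, $i$ is a gate with probability at most $cu$. So the probability that some vertex outside $C$ has two slots pointing into $C$ is at most
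\[
\sum_icu\,K^2\,\frac{\E_m|C^i|^2}{m^2}\leq cu\,\E_m\rho^2\leq cu(1+\lambda)^2 .
\]
Since $u=n^{-1/3}\lambda^{2/3}$, the theorem follows from \eqref{eq:average}.
\end{proof}

\section{Typical number of attractors}\label{sec:typical}

We now determine the exponent.

\begin{theorem}\label{thm:typical}
As $n\to\infty$,
\[
\frac{\log_2a(f)-\frac16\ln n}{\sqrt{\frac16\ln n}}
\]
converges in law to a standard normal variable. In particular, $\ln a(f)/\ln n$ converges in probability to $(\ln2)/6$.
\end{theorem}

We will show that $a(h)$ is close to the lower bound $2^P$ given by the positive unary cycles of $h$. We first need the law of $P$. This is the classical computation for random mappings, which is used for networks with one input in \cite{FK88,SB10}.

\begin{lemma}\label{lem:cycles}
Consider a BN with $m$ independent rules. Suppose that each component is unary with probability $1-\varepsilon$, and that it then has a uniform input and an independent uniform sign. Let $T$ be the set of vertices on unary cycles, so that $L=|T|$. Then $\Pr(L=\ell)\leq\varepsilon+\ell/m$ for all $\ell$.

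Given $T$ and the rules outside $T$, the variable $P$ has the law of $\xi_1+\dots+\xi_L$, where the $\xi_k$ are independent Bernoulli variables with means $1/(2k)$. Under this conditional law,
\[
\sqrt{L+1}\leq\E\,2^P\leq\sqrt{2L+1}\qquad\text{and}\qquad\Pr(P=0)\leq\frac1{\sqrt{L+1}}.
\]
\end{lemma}

\begin{proof}
A given set equals $T$ if and only if its vertices are unary, their slots define a permutation of the set, and its complement contains no unary cycle. By \cref{lem:forest},
\[
\Pr(L=\ell)=\binom m\ell\,\ell!\,\Big(\frac{1-\varepsilon}m\Big)^\ell\Big(1-(1-\varepsilon)\frac{m-\ell}m\Big)\leq\varepsilon+\frac\ell m.
\]
Given $T$ and the other rules, the permutation and the signs on $T$ are uniform. The number of cycles of a uniform permutation of $L$ points is a sum of independent Bernoulli variables with means $1,\frac12,\dots,\frac1L$. Each cycle is independently positive with probability $1/2$, which gives the law of $P$. The last estimates follow by multiplying, for $k\leq L$, the inequalities
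\[
\frac{k+1}k\leq\Big(1+\frac1{2k}\Big)^2\leq\frac{2k+1}{2k-1},\qquad\Big(1-\frac1{2k}\Big)^2\leq\frac k{k+1}.\qedhere
\]
\end{proof}

Given $M=m$, this lemma applies to $h$ with $\varepsilon\leq cu$. Unless stated otherwise, $L$ and $P$ now refer to $h$.

\medskip
The next lemma is the main counting step. Holding all the gates of the core fixed would cost a factor exponential in $Q$, which is too much for \cref{sec:mean}. We show that, on average, the gates that are not bad cost only a linear factor. Let $\mathcal F$ be the following data: the set $C$, the number of slots of each of its vertices, the rules of its unary vertices, and the multiset of vertices to which its gates point. These data determine $R$, $Q$, $P$ and $S$.

\begin{lemma}\label{lem:count}
We have $\E_m[a(h)\mid\mathcal F]\leq(2Q+1)\,2^{P+|S|}$.
\end{lemma}

\begin{proof}
We condition on $\mathcal F$. Let $\Sigma$ be the set of slots of the gates of $C$, so that $|\Sigma|\leq2Q$. The multiset is distributed uniformly over $\Sigma$. The tables of the gates are independent of each other and of this distribution, and they keep the invariance properties of \cref{lem:frozen}(a).

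Let $I$ be the set of gates in $C\setminus S$. Choose $b\in\B^S$, and choose one of the two stable assignments of each positive unary cycle disjoint from $S$. There are at most $2^{P+|S|}$ such choices. For each family $z=(z_i)_{i\in I}$ of non-empty subsets of $\B$, define a subspace $X^z$ of $\B^C$ as follows.
\begin{itemize}
\item On $S$, and on the positive unary cycles disjoint from $S$, it has the chosen values.
\item On the negative unary cycles disjoint from $S$, it is free.
\item For $i\in I$, we set $X^z_i=z_i$.
\item The remaining vertices are unary and induce an acyclic digraph. In topological order, we set $X^z_i=\varphi_i(X^z_j)$, where $j$ is the input of $i$.
\end{itemize}
Call $z$ \emph{consistent} if $h_i(X^z)=z_i$ for all $i\in I$. By \cref{lem:basic}, every minimal trap space of every $h_C^b$ is of the form $X^z$, for one of the choices and a consistent $z$. By \cref{pro:det}, it is therefore enough to show that, for each choice, the mean number of consistent families is at most $|\Sigma|+1$.

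\medskip
The set of free components of $X^z$ depends only on $F=\{i\in I:z_i=\B\}$. Let $J\subseteq\Sigma$ be the set of slots that point to these components. Its size $k(F)$ is determined by $F$ and $\mathcal F$, and $J$ is uniform among the subsets of $\Sigma$ of that size. The slots in $J$ point to distinct vertices, since these vertices are not bad.

Now fix the distribution of the multiset over $\Sigma$. By invariance under the negation of arguments, $h_i(X^z)=\B$ holds with a probability $\gamma_i(J)$ that depends only on $i$ and $J$. By invariance under the negation of the output, $h_i(X^z)$ equals each of $\{0\}$ and $\{1\}$ with probability $(1-\gamma_i(J))/2$. There are $2^{|I\setminus F|}$ families with a given $F$. So the mean number of consistent ones among them is $\pi_{k(F)}(F)$, where
\[
\pi_k(F)=\binom{|\Sigma|}k^{-1}\sum_{J\subseteq\Sigma,\ |J|=k}\ \prod_{i\in F}\gamma_i(J)\prod_{i\in I\setminus F}(1-\gamma_i(J)).
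\]
For each fixed $k$, the function $\pi_k$ is a probability distribution on the subsets of $I$. Hence
\[
\sum_{F\subseteq I}\pi_{k(F)}(F)\leq\sum_{k=0}^{|\Sigma|}\ \sum_{F\subseteq I}\pi_k(F)=|\Sigma|+1.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of \cref{thm:typical}]
By \cref{lem:frozen}(b) and (c), both $\lambda$ and $1/\lambda$ are $O_P(1)$. By \cref{lem:moments}, so are $Q$ and $\rho$. We have $L\leq R=\rho\sqrt M$. In the other direction, for $\theta>0$, \cref{lem:cycles} gives
\[
{\Pr}_m(L\leq\theta\sqrt m)\leq(\theta+m^{-1/2})(c\lambda+\theta).
\]
Therefore
\begin{equation}\label{eq:L}
\ln L=\tfrac12\ln M+O_P(1)=\tfrac13\ln n+O_P(1).
\end{equation}
Given $L$, the variable $P$ is a sum of independent Bernoulli variables, and both its mean and its variance are $\frac12\ln L+O(1)$. By \eqref{eq:L} and the central limit theorem, $(P-\frac16\ln n)/\sqrt{\frac16\ln n}$ converges in law to a standard normal variable.

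By \cref{lem:basic}, $a(h)\geq2^P$. By \cref{lem:count} and $|S|\leq2Q$, the ratio of $a(h)$ to $(2Q+1)4^Q2^P$ has mean at most $1$. Since $Q=O_P(1)$, we obtain $\log_2a(f)=P+O_P(1)$, and the theorem follows.
\end{proof}

\section{Mean number of attractors}\label{sec:mean}

The mean of $2^P$ is much larger than its typical value, and this produces a second exponent. Let $\mathcal E$ be the event $M\leq\delta n$. By \cref{lem:frozen}(b), it has probability at least $1-e^{-cn}$.

\begin{theorem}\label{thm:mean}
We have
\[
\E\,t(f)=\Theta(n^{1/6}),\qquad\E[a(f)\mid\mathcal E]=\Theta(n^{1/6}),\qquad\E[a(f)-t(f)\mid\mathcal E]=O(n^{-1/6}).
\]
\end{theorem}

We need two upper bounds. The first is a first moment computation in the manner of \cite{ST03}, applied to subspaces.

\begin{lemma}\label{lem:mean_t}
We have $\E\,t(f)=O(n^{1/6})$.
\end{lemma}

\begin{proof}
Let $X$ be a subspace of dimension $m$, and let $u=m/n$ and $\lambda=m^{3/2}/n$. Call $X$ \emph{closed} if $f_i(X)=X_i$ for all $i$. The probability $g_m$ that $f_i(X)=\B$ depends only on $m$, and $g_m\leq g(u)$. Each of the two other outcomes has probability $(1-g_m)/2$. There are $\binom nm2^{n-m}$ subspaces of dimension $m$, so the mean number of closed ones is
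\[
b_m=\binom nm\,g_m^m(1-g_m)^{n-m}.
\]
We have $b_0=1$. For $m\geq1$,
\[
b_m=\binom nm u^m(1-u)^{n-m}\exp\Big(-n\int_{g_m}^u\frac{u-x}{x(1-x)}\,dx\Big).
\]
By (A3), the integral is at least $(u-g_m)^2/(2u)\geq\beta^2u^3/2$. With Stirling's formula, we obtain $b_m\leq cm^{-1/2}e^{-\beta^2\lambda^2/2}$ for $1\leq m\leq n/2$, and $b_m\leq e^{-cn}$ for $m>n/2$.

\medskip
Let $1\leq m\leq n/2$ and condition on $X$ being closed. The rules remain independent. By (A2), each component of the subnetwork on $X$ is unary with probability $u(1-u)^{K-1}/g_m\geq1-Ku$, and it then has a uniform input and a uniform sign. So \cref{lem:cycles} applies to this subnetwork. The probability that it has no positive unary cycle is thus at most
\[
\sum_{0\leq\ell<\sqrt m}\frac{Ku+\ell/m}{\sqrt{\ell+1}}+m^{-1/4}\leq c\,(1+\lambda)\,m^{-1/4}.
\]
By \cref{lem:basic},
\[
\E\,t(f)\leq1+ne^{-cn}+c\sum_{m\geq1}m^{-3/4}\Big(1+\frac{m^{3/2}}n\Big)\exp\Big(-\frac{\beta^2m^3}{2n^2}\Big)=O\big((n^{2/3})^{1/4}\big).\qedhere
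\]
\end{proof}

\begin{lemma}\label{lem:mean_diff}
For $1\leq m\leq\delta n$, we have $\E_m[a(h)-t(h)]\leq c\,n^{-1/6}(1+\lambda)^{10}e^{\eta\lambda^2}$.
\end{lemma}

\begin{proof}
If $S=\emptyset$, then $a(h)=t(h)$ by \cref{pro:det}. Otherwise $2^{|S|}\leq2(2^{|S|}-1)$. Since $\mathcal F$ determines $S$, \cref{lem:count} gives
\[
\E_m[a(h)-t(h)]\leq2\,\E_m\big[(2Q+1)\,2^P(2^{|S|}-1)\big].
\]
Let $T$ be the set of vertices on unary cycles. Whatever the permutation on $T$ is, each vertex of $T$ lies on a cycle and is pointed to by exactly one slot of $T$. So $C$, $Q$ and $S$ are determined by $T$ and the rules outside $T$. By \cref{lem:cycles}, we can therefore replace $2^P$ by $\sqrt{2L+1}\leq\sqrt{3R}$ in the upper bound. We then apply \cref{lem:bad}, and \cref{lem:moments} with $s=1/2$:
\[
\E_m[a(h)-t(h)]\leq c\,\E_m\big[Q^3R^{-1/2}e^{6Q^2/R}\big]\leq c\,m^{-1/4}\lambda(1+\lambda)^9e^{\eta\lambda^2}.
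\]
Finally, $m^{-1/4}\lambda=n^{-1/6}\lambda^{5/6}$.
\end{proof}

\begin{proof}[\bf Proof of \cref{thm:mean}]
By \cref{lem:basic,lem:cycles} and \eqref{eq:L},
\[
\E[t(f)\mid\mathcal E]\geq\E[2^P\mid\mathcal E]\geq\E\big[\sqrt{L+1}\mid\mathcal E\big]\geq c\,n^{1/6}.
\]
With \cref{lem:mean_t}, this shows that both $\E\,t(f)$ and $\E[t(f)\mid\mathcal E]$ are $\Theta(n^{1/6})$. The third estimate follows from \cref{lem:mean_diff} and \eqref{eq:average}, and it implies the second.
\end{proof}

\begin{remark}\label{rem:distinct}
The three theorems also hold if the $K$ inputs of each component are required to be distinct. This amounts to conditioning on an event whose probability tends to $e^{-K(K-1)/2}$. So all upper bounds on probabilities and means, and all $O_P(1)$ statements, remain valid. The only other ingredient is the law of $P$ given $M$ and $L$. It is unchanged, because re-choosing the permutation and the signs on the unary cycles of $h$ affects neither $X^M$ nor the distinctness of the inputs.
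\end{remark}

\section{Open problems}\label{sec:open}

We have shown that the asynchronous attractors of a critical Kauffman network with at most four inputs are, with high probability, in bijection with its minimal trap spaces (\cref{thm:trapping}), and that their number has exponent $(\ln2)/6$ (\cref{thm:typical}).

\medskip
\cref{thm:mean} does not control the exponentially rare networks in which more than $\delta n$ components survive the freezing process. Such networks can have linearly many bad vertices, and the factor $2^{|S|}$ of \cref{lem:count} is then too costly. Their minimal trap spaces are covered by \cref{lem:mean_t}, so they could change the order of the mean only by having far more attractors than minimal trap spaces. We do not expect this to happen.

\begin{conjecture}
For every admissible $\mu$, we have $\E\,a(f)=\Theta(n^{1/6})$.
\end{conjecture}

For Kauffman's critical model with $K=5$, we have $g(1/2)>1/2$, so (A3) fails. This agrees with the observation of M\"oller and Drossel \cite{MD12} that, beyond four inputs, the frozen components can no longer be found by propagating constants. They report that the frozen part is nevertheless very similar.

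\begin{conjecture}
\cref{thm:trapping,thm:typical} hold for critical Kauffman networks with any fixed $K\geq5$.
\end{conjecture}

Finally, a single bad vertex need not create a motif-avoidant attractor, and the frequencies reported in \cite{PP24} are far below $n^{-1/3}$. The true order of the probability that such an attractor exists remains to be found.

\end{document}
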